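\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\bd}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\hi}{C(\bd \G)\rtimes \G}
\newcommand{\ralg}{\rtimes_{\mathrm{alg}}}
\newcommand{\rcross}{\rtimes_{\mathrm{r}}}
\newcommand{\Cred}{\mathrm{C^*_r}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PG}{P_{\ell^2\G}}
\newcommand{\dev}{\sigma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
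\DeclareMathOperator{\visdim}{visdim}
\DeclareMathOperator{\Confdim}{Confdim}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Dimension-free summability for boundary actions]{Dimension-free summability of Fredholm modules for boundary actions of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerson and Nica represented the boundary extension class of a non-elementary hyperbolic group $\G$ by regular Fredholm modules over $\hi$, which are $p$-summable once $p$ exceeds both $2$ and the visual dimension of the boundary. We remove the dimension from this result: for a suitable measure of full support on $\bd\G$, the regular Fredholm module is $2^+$-summable. The construction applies to all non-elementary convergence groups. An $L^2$-index argument shows that $2^+$ is optimal among regular modules and, unless $1/\chi(\G)$ is an integer, among all $\G$-invariant representatives of the class. For visual measures we determine the exact range of summability.
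\end{abstract}

\maketitle

\section{Introduction}
Let $\G$ be a non-elementary hyperbolic group, with Gromov boundary $\bd\G$. The boundary action is amenable and preserves no probability measure. So the full and the reduced crossed products agree, and the resulting algebra $\hi$ is nuclear and has no tracial state. By a theorem of Connes \cite{Con}, it carries no finitely summable spectral triple. It does carry a distinguished K-homology class, the \emph{boundary extension class} $[\bd_\G]\in\K^1(\hi)$, which comes from the compactification $\overline\G=\G\cup\bd\G$ through the exact sequence
\begin{equation}\label{extension}
0\longrightarrow \mathcal K(\ell^2\G)\longrightarrow C(\overline\G)\rtimes\G\longrightarrow\hi\longrightarrow 0 .
\end{equation}

Emerson and Nica \cite{EN1} found finitely summable Fredholm modules in this class. A probability measure $\mu$ on $\bd\G$ gives a regular representation $\lambda_\mu$ of $\hi$ on $\ell^2(\G,L^2(\bd\G,\mu))$, and the constants give a subspace $\ell^2\G$, with projection $\PG$. Suppose that $\G$ acts geometrically on a hyperbolic space $X$, and that $\mu$ is the normalized Hausdorff measure of a visual metric on $\bd X$. Their main theorem says that the \emph{regular module} $(\lambda_\mu,\PG)$ is then $p$-summable for
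\[p>\max\{2,\visdim\bd X\},\]
where $\visdim\bd X$ is the infimum of the Hausdorff dimensions of visual metrics. The same bound governs their results on uniformly summable K-homology in \cite{EN2}. It is never smaller than the topological dimension of the boundary. Related finiteness results are due to Goffeng--Mesland \cite{GM} for Cuntz--Krieger algebras, which include the boundary crossed products of free groups, and to Cabrera--Puschnigg \cite{CP} for the $\gamma$-element. See Deeley--Goffeng--Lorenzo \cite{DGL} for a recent discussion.

Our first result is that the dimension disappears when the measure is well chosen. Recall that $2^+$-summability means that the commutators have singular values $s_n=O(n^{-1/2})$. It implies $p$-summability for every $p>2$.

\begin{thm}\label{main}
Let $\G$ be a non-elementary hyperbolic group. There are a non-atomic probability measure $\mu$ of full support on $\bd\G$, and a dense $\G$-invariant $*$-subalgebra $\A\subseteq C(\bd\G)$, such that $(\lambda_\mu,\PG)$ is $2^+$-summable over $\A\ralg\G$. This Fredholm module represents $[\bd_\G]$.
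\end{thm}

The summability statement uses neither cocompactness nor finite-dimensionality. We prove it, as Theorem~\ref{convergence theorem}, for every minimal convergence action on an infinite compact metrizable space. This includes non-elementary Kleinian groups acting on their limit sets, and non-elementary relatively hyperbolic groups acting on their Bowditch boundaries.

Our second result is that the rate $n^{-1/2}$ cannot be improved. Let $\LL_0^{2+}$ be the ideal of compact operators with $s_n=o(n^{-1/2})$; it contains $\LL^2$. Call an odd Fredholm module $(\pi,P)$ for $\hi$ \emph{invariant} if $P$ commutes with $\pi(\G)$. Regular modules are invariant. Call $(\pi,P)$ \emph{subcritical} if $[P,\pi(a)]\in\LL^{2+}_0$ for all $a\in\G$ and for all $a$ in a dense subset of $C(\bd\G)$. Let $\chi(\G)$ be the $\ell^2$-Euler characteristic, which is the rational Euler characteristic when $\G$ is virtually torsion-free, and put $1/\Z=\{1/k: k\in\Z,\ k\neq0\}$.

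\begin{thm}\label{optimal}
Let $\G$ be a non-elementary hyperbolic group.
\begin{itemize}
\item[i)] If a probability measure $\mu$ on $\bd\G$ is non-atomic or has full support, then the set of $a\in\hi$ with $[\PG,\lambda_\mu(a)]\in\LL_0^{2+}$ is not dense.
\item[ii)] If $\chi(\G)\notin1/\Z$, then $[\bd_\G]$ has no invariant subcritical representative.
\item[iii)] If, in addition, the Laplacian on square-summable $1$-cochains of $\G$ is invertible, then $[\bd_\G]$ has no subcritical representative at all.
\end{itemize}
\end{thm}

For torsion-free $\G$, part ii) only excludes $\chi(\G)=\pm1$. In that case $[\bd_\G]=0$; see \cite[\S5.1]{EN1}, where a mild symmetry condition on $\bd\G$ is used. Applied to the zero module, part ii) shows that $[\bd_\G]\neq0$ whenever $\chi(\G)\notin1/\Z$. This removes the assumption of virtual torsion-freeness from \cite[Thm.1.5]{EN1}. The extra hypothesis in iii) holds for groups with property (T), and also in the following classical case, for which \cite{EN1} gives $(n-1)^+$-summability.

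\begin{cor}\label{classical}
Let $\G$ be a torsion-free cocompact lattice in $SO(n,1)$, where $n\geq4$, with $\chi(\G)\neq\pm1$. Then $[\bd_\G]$ has a representative which is $p$-summable over some dense unital subalgebra of the form $\A\ralg\G$ if and only if $p>2$.
\end{cor}

Some hypothesis is needed in iii), as Example~\ref{ends} shows. We do not determine the best summability of non-invariant representatives for all the groups which fail it.

Lastly, we return to visual measures, for which the dimension does matter. Let $\Confdim\bd\G$ be the Ahlfors regular conformal dimension of the boundary. It is at most $\visdim\bd X$, for every $X$.

\begin{thm}\label{visual}
Let $\mu$ be a visual probability measure. Then $(\lambda_\mu,\PG)$ is $p$-summable if and only if $p>\max\{2,\Confdim\bd\G\}$. The ``only if'' part holds for every quasi-invariant probability measure.
\end{thm}

In particular, the measure in Theorem~\ref{main} cannot be quasi-invariant in general. We build it on the limit sets of an increasing sequence of malnormal free subgroups (Section~\ref{sec: schottky}). The algebra $\A$ is not a Lipschitz algebra. It is generated by functions which are constant on all but finitely many translates of each of these limit sets, and such functions only see the dynamics of free groups (Section~\ref{sec: upper}). Theorem~\ref{optimal} is proved in Section~\ref{sec: lower}, and Theorem~\ref{visual} in Section~\ref{sec: visual}.

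\section{Regular Fredholm modules for convergence actions}
In this section we recall the dictionary of \cite{EN1} between commutators and deviations. We then observe that, on the boundary of a hyperbolic group, every non-atomic measure yields the boundary extension class.

\subsection{Preliminaries on summability}
An odd Fredholm module $(\pi,P)$ for a unital $\mathrm C^*$-algebra consists of a representation $\pi$ on a separable Hilbert space $\HH$ and a projection $P$, such that all commutators $[P,\pi(a)]$ are compact. It is $p$-summable ($p\geq1$), respectively $2^+$-summable, if the commutators lie in $\LL^p$, respectively in $\LL^{2+}=\{T:s_n(T)=O(n^{-1/2})\}$, for all $a$ in a dense subalgebra.

If $P'$ is self-adjoint and $P'^2-P'$ lies in an operator ideal, then $P'$ differs from its spectral projection $1_{(1/2,\infty)}(P')$ by an element of that ideal. Indeed,
\begin{equation}\label{correct}
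|1_{(1/2,\infty)}(x)-x|\leq2|x^2-x|\qquad(x\in\R).
\end{equation}
We take all representations to be unital. Nothing is lost, since one can compress by $\pi(1)$ and correct the projection by \eqref{correct}.

\subsection{Expectation and deviation}
Let a countable group $\G$ act minimally on a compact metrizable space $Z$, and let $\mu$ be a Borel probability measure on $Z$. The representation $\lambda_\mu$ of $C(Z)\rcross\G$ on $\ell^2(\G,L^2(Z,\mu))$ is defined by
\[\lambda_\mu(\phi)(\psi\,\delta_h)=(\phi\circ h)\psi\,\delta_h,\qquad\lambda_\mu(g)(\psi\,\delta_h)=\psi\,\delta_{gh}.\]
The \emph{expectation} and the \emph{deviation} of $\phi\in C(Z)$ are the following functions on $\G$:
\begin{equation}\label{deviation}
\E\phi(g)=\int\phi(g\xi)\D\mu(\xi),\qquad\dev\phi(g)=\Big(\tfrac12\iint|\phi(g\xi)-\phi(g\eta)|^2\D\mu(\xi)\D\mu(\eta)\Big)^{1/2}.
\end{equation}
Thus $\dev\phi(g)$ is the distance in $L^2(Z,\mu)$ from $\phi\circ g$ to the constants. Writing $\M(\cdot)$ for multiplication operators on $\ell^2\G$, we have, as in \cite[Prop.2.3]{EN1},
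\[\PG\lambda_\mu(\phi)\PG=\M(\E\phi),\qquad|(1-\PG)\lambda_\mu(\phi)\PG|=\M(\dev\phi).\]
As $\dev\bar\phi=\dev\phi$, the commutator $[\PG,\lambda_\mu(\phi)]$ belongs to an operator ideal exactly when $\M(\dev\phi)$ does.

\begin{lem}\label{dictionary}
Let $\mathcal I$ be one of $\LL^p$, $\LL^{2+}$, $\LL_0^{2+}$. Then $\A_{\mathcal I}=\{\phi\in C(Z):\M(\dev\phi)\in\mathcal I\}$ is a $\G$-invariant unital $*$-algebra, and $[\PG,\lambda_\mu(a)]\in\mathcal I$ for all $a\in\A_{\mathcal I}\ralg\G$. If $[\PG,\lambda_\mu(a)]\in\mathcal I$ for a dense set of $a\in C(Z)\rcross\G$, then $\A_{\mathcal I}$ is dense in $C(Z)$.
\end{lem}

\begin{proof}
The first assertion follows from the Leibniz rule, since $\PG$ commutes with $\G$. Let $\mathbb E$ be the conditional expectation onto $C(Z)$. The block diagonal part of $[\PG,\lambda_\mu(a)]$, with blocks indexed by $\G$, is $[\PG,\lambda_\mu(\mathbb Ea)]$. Taking the block diagonal part does not increase the sums $s_1+\dots+s_n$, so it preserves $\mathcal I$. Finally, $\mathbb E$ maps dense sets to dense sets.
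\end{proof}

\subsection{Convergence actions}\label{convergence}
Assume that $Z$ is infinite, and fix a metric $\rho$ on it. We write $K_n\to\xi$ if the sets $K_n$ eventually lie in each neighborhood of $\xi$. The action is a \emph{convergence action} if every sequence of distinct elements of $\G$ has a subsequence $(g_n)$ for which there are $\alpha,\omega\in Z$ with $g_nK\to\omega$ for all compact $K\subseteq Z\setminus\{\alpha\}$. The inverses $g_n^{-1}$ then behave in the same way, with $\alpha$ and $\omega$ exchanged. An element $a$ is \emph{loxodromic} if it has distinct fixed points $a^+,a^-$ such that the sequence $(a^n)$ behaves in this way with $\omega=a^+$ and $\alpha=a^-$. We use the following standard properties of minimal convergence actions (Tukia \cite[\S2]{Tuk}, Bowditch \cite{Bow}).
\begin{itemize}
\item[(C1)] $\G$ acts properly discontinuously on the space of distinct triples in $Z$. In particular, the kernel of the action is finite.
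\item[(C2)] $Z$ has no isolated points, and the pairs $(a^+,a^-)$ with $a$ loxodromic are dense in $Z\times Z$.
\item[(C3)] Two loxodromic elements which share a fixed point share both.
\end{itemize}
The boundary action of a non-elementary hyperbolic group is a minimal convergence action, with $\omega=\lim g_n$ and $\alpha=\lim g_n^{-1}$ in $\overline\G$. Moreover, every $\xi\in\bd\G$ is \emph{conical}: there are $g_n\in\G$ and $\omega'\neq\omega$ such that $g_n\xi\to\omega'$, while $g_n\eta\to\omega$ for all $\eta\neq\xi$.

\begin{lem}\label{nonatomic}
Let $\G$ be non-elementary hyperbolic, and let $\mu$ be a probability measure on $\bd\G$.
\begin{itemize}
\item[i)] If $\mu$ is non-atomic, then $\E\phi$ extends $\phi$ continuously to $\overline\G$ for every $\phi\in C(\bd\G)$, and $(\lambda_\mu,\PG)$ is a Fredholm module representing $[\bd_\G]$.
\item[ii)] If $\mu$ has full support and $(\lambda_\mu,\PG)$ is a Fredholm module, then $\mu$ is non-atomic.
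\end{itemize}
\end{lem}

\begin{proof}
i) If $g_n\to\omega\in\bd\G$ and $g_n^{-1}\to\alpha$, then $\phi\circ g_n\to\phi(\omega)$ off the null set $\{\alpha\}$. So $\E\phi(g_n)\to\phi(\omega)$ and $\dev\phi(g_n)\to0$. By compactness of $\overline\G$, this gives the continuity of the extension, and $\dev\phi\in C_0(\G)$. The compression of $\lambda_\mu(\phi g)$ to $\ell^2\G$ is $\M(\E\phi)\lambda_g$, where $\lambda_g$ is left translation. This is a lift of $\phi g$ in \eqref{extension}, so the module represents $[\bd_\G]$.

ii) Let $\xi$ be an atom of mass $m$. Then $0<m<1$. Along a conical sequence for $\xi$ we have $\dev\phi(g_n)^2\to m(1-m)|\phi(\omega)-\phi(\omega')|^2$, which is non-zero for some $\phi$.
\end{proof}

\section{Schottky subgroups with disjoint translates}\label{sec: schottky}
Throughout this section, $\G$ acts faithfully and minimally as a convergence group on an infinite compact metric space $(Z,\rho)$. Malnormal quasiconvex free subgroups of torsion-free hyperbolic groups were constructed by I.~Kapovich \cite{Kap}; see also Dahmani--Guirardel--Osin \cite{DGO}. We need an increasing sequence of such subgroups whose limit sets become dense. In \S\ref{systems} and \S\ref{paths} we set up the tools. In \S\ref{adding} we add one generator at a time, by a dynamical form of the usual small cancellation argument.

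\subsection{Schottky systems}\label{systems}
\begin{defn}
A \emph{Schottky system} is a set $S=\{t_1^{\pm1},\dots,t_n^{\pm1}\}\subseteq\G$ of $2n\geq0$ elements, together with pairwise disjoint compact sets $D_s\subseteq Z$, $s\in S$, such that
\begin{itemize}
\item[$\bullet$] $\Omega=Z\setminus\bigcup_sD_s$ is non-empty;
\item[$\bullet$] $D_s\cup sD_{s^{-1}}=Z$, and $D_s\cap sD_{s^{-1}}$ is nowhere dense, for each $s\in S$.
\end{itemize}
\end{defn}

Let $H=\langle S\rangle$. For a non-empty reduced word $h=s_1\cdots s_k$, put $D(h)=s_1\cdots s_{k-1}D_{s_k}$. Since $s(Z\setminus D_{s^{-1}})\subseteq D_s$, these sets decrease as the word is prolonged, distinct words of equal length give disjoint sets, and $h\Omega\subseteq D(h)$. In particular, $H$ is free on $t_1,\dots,t_n$. We view $\bd H$ as the space of infinite reduced words.

\begin{lem}\label{schottky}
The diameter of $D(h)$ tends to $0$ as $|h|\to\infty$. So $s_1s_2\cdots\mapsto\bigcap_kD(s_1\cdots s_k)$ identifies $\bd H$, equivariantly and homeomorphically, with a compact set $\Lambda\subseteq Z$. Furthermore:
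\begin{itemize}
\item[i)] $\Lambda$ is nowhere dense, and $\Lambda\cup H\Omega$ is dense;
\item[ii)] if $y=s_1s_2\cdots\in\Lambda$ and $z\in Z\setminus\{y\}$, then $(s_1\cdots s_i)^{-1}z\in D(s_i^{-1}\cdots s_k^{-1})$ for all large $k$ and all $i\geq k$.
\end{itemize}
\end{lem}

\begin{proof}
Consider reduced words $h_js$ with $|h_j|\to\infty$. Passing to a subsequence, we may assume that $s$ and the last letter $s'$ of $h_j$ are constant, and that $(h_j)$ has points $\alpha,\omega$ as in \S\ref{convergence}. From $h_j^{-1}\Omega\subseteq D_{s'^{-1}}$ we get $\alpha\in D_{s'^{-1}}$. So $\alpha\notin D_s$, and $D(h_js)=h_jD_s\to\omega$. This proves the first assertions.

i) The set $H\Omega$ misses $\Lambda$ and accumulates at each of its points, so $\Lambda$ is nowhere dense. Let $z$ lie outside $H\Omega$, and outside the meager set $H\cdot\bigcup_s(D_s\cap sD_{s^{-1}})$. Then $z\in D_{s_1}$ for some $s_1$, and $s_1^{-1}z\in D_{s_2}$ for some $s_2\neq s_1^{-1}$, and so on. Hence $z\in\Lambda$.

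ii) For large $k$ we have $z\notin D(s_1\cdots s_k)$, and then $(s_1\cdots s_k)^{-1}z\in D_{s_k^{-1}}$.
\end{proof}

\subsection{A compactness lemma}\label{paths}
Let $\Sigma\subseteq\G$ be finite and symmetric, and let $\e>0$. A \emph{$(\Sigma,\e)$-path} between $x,y\in Z$ is a sequence $(\gamma_i)_{i\in\Z}$ in $\G$ such that $\gamma_i^{-1}\gamma_{i+1}\in\Sigma$ and $\rho(\gamma_i^{-1}x,\gamma_i^{-1}y)\geq\e$ for all $i$, and such that
\[\inf_i\rho(\gamma_i^{-1}z,\gamma_i^{-1}x)=\inf_i\rho(\gamma_i^{-1}z,\gamma_i^{-1}y)=0\qquad(z\neq x,y).\]

\begin{lem}\label{path lemma}
There is a finite set $F\subseteq\G$, depending only on $\Sigma$ and $\e$, with the following property. If $(\gamma_i)$ is a $(\Sigma,\e)$-path between $x$ and $y$, and $g\in\G$ satisfies $\rho(gx,gy)\geq\e$, then $g\gamma_i\in F$ for some $i$.
\end{lem}

\begin{proof}
Choose $\eta\in(0,\e/3)$ so that $Z$ contains three points at mutual distance at least $2\eta$, and so that the elements of $\Sigma$ map pairs at distance $<\eta$ to pairs at distance $<\e/3$. Pick $z$ such that $gz$ is at distance at least $\eta$ from $gx$ and $gy$. The set $I_x=\{i:\rho(\gamma_i^{-1}z,\gamma_i^{-1}x)<\eta\}$ and its analogue $I_y$ are non-empty, and no element of $I_x$ is equal or adjacent to an element of $I_y$. So some $i$ lies in neither. Then $g\gamma_i$ maps the $\eta$-separated triple $\gamma_i^{-1}(x,y,z)$ to an $\eta$-separated triple. By (C1), only finitely many elements of $\G$ can do so.
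\end{proof}

\begin{lem}\label{null}
Let $\e>0$. For a Schottky system, only finitely many cosets $gH$ satisfy $\diam g\Lambda\geq\e$. For a loxodromic $a$, only finitely many translates of $\{a^+,a^-\}$ have diameter at least $\e$.
\end{lem}

\begin{proof}
Let $(h_i)$ be the line joining distinct points $x,y\in\Lambda$ in the Cayley tree of $H$. The points $h_i^{-1}x$ and $h_i^{-1}y$ lie in different sets $D_s$. Together with Lemma~\ref{schottky}~ii), this shows that $(h_i)$ is an $(S,\e)$-path, once $\e$ is smaller than the distances between the sets $D_s$. Likewise, $(a^i)$ is a path between $a^-$ and $a^+$. Now apply Lemma~\ref{path lemma}.
\end{proof}

\begin{lem}\label{free}
The fixed set of a non-trivial element of $\G$ is nowhere dense.
\end{lem}

\begin{proof}
Let $\gamma$ fix a non-empty open set $V$ pointwise, and take a loxodromic $a$ with $a^+\in V$. Each point other than $a^-$ is fixed by $a^{-k}\gamma a^k$ for all large $k$. By (C1), these conjugates take some value infinitely often. That value fixes $Z\setminus\{a^-\}$, so $\gamma=1$.
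\end{proof}

\subsection{Adding a generator}\label{adding}
We call a Schottky system \emph{malnormal} if $g\Lambda\cap\Lambda=\emptyset$ for all $g\in\G\setminus H$. The empty system is malnormal.

\begin{prop}\label{add}
Let a malnormal Schottky system and a non-empty open set $U\subseteq\Omega$ be given. Then one can add a generator $t$, with sets $D_t,D_{t^{-1}}\subseteq U$, so as to obtain a malnormal Schottky system.
\end{prop}

\begin{proof}
\emph{Step 1: choice of the generator.} For a loxodromic $a$, let $E(a)$ be the stabilizer of the set $\{a^\pm\}$. Fix a loxodromic $a$ with $a^\pm\in U$. We claim that there is a loxodromic $b$ with
\begin{equation}\label{independent}
E(a)\cap E(b)=\{1\},\qquad b^+,b^-\notin\G\Lambda\cup\G\{a^\pm\}.
\end{equation}
By (C1), $E(a)$ acts properly discontinuously on $Z\setminus\{a^\pm\}$. With Lemma~\ref{free}, this gives a non-empty open set $W$ such that $\gamma W\cap W=\emptyset$ for all non-trivial $\gamma\in E(a)$. Take non-empty open sets $W^\pm\subseteq W$ with disjoint closures. By Lemma~\ref{null}, only finitely many translates of $\Lambda$ or $\{a^\pm\}$ meet both. They are closed and nowhere dense, and we delete them from $W^+$. Now take $b$ with $b^\pm\in W^\pm$. The first condition in \eqref{independent} holds, and no translate of $\Lambda$ or $\{a^\pm\}$ contains both fixed points of $b$. By (C3), no translate of $\{a^\pm\}$ contains just one. If $g\Lambda$ contained one, then malnormality would give $bg\Lambda=g\Lambda$. A closed $b$-invariant set with at least two points contains both fixed points, so this is impossible. The claim follows.

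Choose disjoint compact neighborhoods $B^\pm\subseteq U$ of $a^\pm$ which do not cover $\Omega$, and put
\[L^\pm=B^\pm\cup\bigcup_{s\in S}D_s,\qquad t_N=a^Nb^Na^N.\]
Then $t_NK\to a^+$ for compact $K\not\ni a^-$, and $t_N^{-1}K\to a^-$ for compact $K\not\ni a^+$. In particular $t_NL^+\to a^+$ and $t_N^{-1}L^-\to a^-$. Set $D_{t_N^{-1}}=B^-$ and $D_{t_N}=t_N(Z\setminus\operatorname{int}B^-)$. For large $N$ we have $D_{t_N}\subseteq B^+$, and we get a Schottky system. Denote its group by $H_N$ and its limit set by $\Lambda_N$. Sorting words according to whether they begin with $t_N$, we see that
\begin{equation}\label{two sides}
\Lambda_N\subseteq L^-\cup t_NL^+ .
\end{equation}
A point of $\Lambda_N\setminus\Lambda$ lies in $ht_NL^+$ or $ht_N^{-1}L^-$ for some $h\in H$. These sets lie in $h\Omega$, which is close to $\Lambda$ when $|h|$ is large. Therefore
\begin{equation}\label{limits}
\text{every limit of points }x_N\in\Lambda_N,\ N\to\infty,\text{ lies in }\Lambda\cup H\{a^\pm\}.
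\end{equation}

\emph{Step 2: uniform paths.} Cut the word $a^Nb^Na^N$ in two, $t_N=u_Nv_N$, along a sequence $N\to\infty$. After passing to a subsequence, the pair of sets $(u_N^{-1}L^-,v_NL^+)$ behaves in one of four ways.
\begin{itemize}
\item[(A)] The cut stays near an end. Either $u_N=a^j$ is constant, the first set is $a^{-j}L^-$ and the second tends to $a^+$; or $v_N=a^j$ is constant, the first set tends to $a^-$ and the second is $a^jL^+$.
\item[(B)] The cut moves away from the ends of all three blocks. The pair tends to $(a^-,a^+)$ or to $(b^-,b^+)$.
\item[(C)] $u_N=a^Nc$ with $c\in\G$ constant. The pair tends to $c^{-1}(a^-,b^+)$.
\item[(D)] $u_N=a^Nb^Nc$ with $c\in\G$ constant. The pair tends to $c^{-1}(b^-,a^+)$.
\end{itemize}
In each case the two sets stay apart. So there is $\e>0$ such that $\rho(u^{-1}L^-,vL^+)\geq\e$ for all large $N$ and all cuts $t_N=uv$. We also take $\e$ smaller than $\rho(a^-,b^+)$, and smaller than the distances between the sets $B^+$, $B^-$ and $D_s$, $s\in S$.

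Let $x,y\in\Lambda_N$ be distinct. Take the line joining them in the Cayley tree of $H_N$, and subdivide each of its edges of the form $\{h,ht_N\}$ by the elements $hu$, for all cuts $t_N=uv$. One of the points $(hu)^{-1}x$, $(hu)^{-1}y$ lies in $u^{-1}L^-$, and the other in $vL^+$. So the subdivided line is a $(\Sigma,\e)$-path, where $\Sigma=S\cup\{a^{\pm1},b^{\pm1}\}$. Neither $\Sigma$ nor $\e$ depends on $N$.

\emph{Step 3: for large $N$, if $g\Lambda_N$ meets both $L^-$ and $t_NL^+$, then $g\in H_N$.} Otherwise, along a sequence $N\to\infty$, there are $g_N\notin H_N$ and $x_N,y_N\in\Lambda_N$ with $g_Nx_N\in L^-$ and $g_Ny_N\in t_NL^+$. Then
\[a^{-N}g_N(x_N,y_N)\to(a^-,b^+).\]
By Step 2 and Lemma~\ref{path lemma}, we may pass to a subsequence along which
\[a^{-N}g_Nh_Nu_N=f\]
is constant, for some $h_N\in H_N$ and some cuts $t_N=u_Nv_N$ of one of the types (A)--(D). Thus $f^{-1}a^-$ and $f^{-1}b^+$ are limits of points of $u_N^{-1}\Lambda_N=v_N\Lambda_N$. By \eqref{two sides}, this set lies in $u_N^{-1}L^-\cup v_NL^+$.

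In case (A), \eqref{limits} gives $b^+\in\G\Lambda\cup\G\{a^\pm\}$. In case (B), a fixed point of $b$ lies in $\G\{a^\pm\}$. Both contradict \eqref{independent}. In the remaining cases put $\gamma=cf^{-1}$. Since no fixed point of $a$ is in the orbit of a fixed point of $b$, the element $\gamma$ maps $(a^-,b^+)$ to $(a^-,b^+)$ in case (C), and to $(a^+,b^-)$ in case (D). By (C3), $\gamma\in E(a)\cap E(b)$, so $\gamma=1$. This rules out (D). In case (C) it gives $a^{-N}g_Nh_Na^Nc=c$. Hence $g_N\in H_N$, a contradiction.

\emph{Step 4: malnormality.} Fix a large $N$ and write $t=t_N$. Let $y=s_1s_2\cdots\in\Lambda_N\cap g\Lambda_N$, and put $h_k=s_1\cdots s_k$. Suppose that $s_k\in\{t^{\pm1}\}$ for infinitely many $k$. Pick $z\in g\Lambda_N\setminus\{y\}$ and a large such $k$, and apply Lemma~\ref{schottky}~ii). If $s_k=t$, then $h_{k-1}^{-1}z\in L^-$ and $h_{k-1}^{-1}y\in tL^+$. If $s_k=t^{-1}$, then $h_k^{-1}y\in L^-$ and $h_k^{-1}z\in tL^+$. In both cases Step 3 gives $g\in H_N$. The same argument applies if the word of $g^{-1}y$ contains $t^{\pm1}$ infinitely often. Otherwise $y\in h\Lambda\cap gh'\Lambda$ for some $h,h'\in H_N$. Then $h^{-1}gh'\in H$ by hypothesis, and again $g\in H_N$.
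\end{proof}

\begin{cor}\label{chain}
There is an increasing sequence of malnormal Schottky systems, with groups $H_n=\langle t_1,\dots,t_n\rangle$ and limit sets $\Lambda_n$, such that $\bigcup_n\Lambda_n$ is dense in $Z$.
\end{cor}

\begin{proof}
Start from the empty system, and enumerate a base $U_1,U_2,\dots$ of non-empty open sets. We arrange that $\Lambda_n$ meets $U_n$. Let $\Omega$ belong to the $(n-1)$-st system. If $\Lambda_{n-1}$ meets $U_n$, apply Proposition~\ref{add} with $U=\Omega$. If not, Lemma~\ref{schottky}~i) gives $h\in H_{n-1}$ such that $U=\Omega\cap h^{-1}U_n$ is non-empty, and we use this $U$. The new limit set meets $U$ and is $h$-invariant.
\end{proof}

\section{$2^+$-summable regular Fredholm modules}\label{sec: upper}
We keep the setting of the previous section, and we fix $H_n$ and $\Lambda_n$ as in Corollary~\ref{chain}. We first construct the functions, and then the measure.

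\subsection{A dense algebra}
Let $\A_n$ be the algebra of those $\phi\in C(Z)$ which take finitely many values on each translate $g\Lambda_n$, and which are constant on all but finitely many translates. Thus $\A_0=C(Z)$. Put $\A_\infty=\bigcap_n\A_n$. Functions which are constant on a family of limit sets were used by Bourdon and Kleiner \cite{BK} to construct $\ell^p$-cohomology classes. For us, no control on their modulus of continuity is needed.

A \emph{null family} is a family of pairwise disjoint compact subsets of $Z$ in which, for each $\e>0$, only finitely many members have diameter at least $\e$. The translates of $\Lambda_n$ form a null family, by malnormality and Lemma~\ref{null}.

\begin{lem}\label{collapse}
If $\phi\in C(Z)$ has oscillation less than $\e$ on each member of a null family, then there is $\psi\in C(Z)$ which is constant on each member and satisfies $\|\psi-\phi\|_\infty\leq\e$.
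\end{lem}

\begin{proof}
The relation of being equal or lying in the same member is closed in $Z\times Z$. So the quotient map $q:Z\to Z'$ is a closed map onto a compact Hausdorff space. Each point of $Z'$ therefore has an open neighborhood $V$ such that $\phi$ is within $\e$ of a constant on $q^{-1}V$. Combine these constants by a partition of unity on $Z'$, and pull back.
\end{proof}

\begin{prop}\label{dense}
$\A_\infty$ is dense in $C(Z)$.
\end{prop}

\begin{proof}
Let $\phi\in\A_n$ and $\e>0$. We claim that there is $\psi\in\A_{n+1}$ with $\|\psi-\phi\|_\infty\leq2\e$, and such that
\begin{equation}\label{respect}
\phi(x)=\phi(y)\ \Longrightarrow\ \psi(x)=\psi(y)\qquad\text{for $x,y$ in the same translate of $\Lambda_n$.}
\end{equation}
The proposition follows from this claim. Starting from any $\phi_0\in C(Z)$, and using a summable sequence of small $\e$'s, we get $\phi_n\in\A_n$ converging uniformly to a function $\phi_\infty$ close to $\phi_0$. Each translate of $\Lambda_n$ lies in a translate of $\Lambda_k$ for $k\geq n$, so \eqref{respect} holds for the pair $\phi_n,\phi_\infty$. Hence $\phi_\infty\in\A_n$ for all $n$.

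We turn to the claim. On all but finitely many translates of $\Lambda_{n+1}$, the oscillation of $\phi$ is less than $\e$. We shall cut each exceptional translate into finitely many compact pieces, on which $\phi$ has oscillation less than $2\e$, without separating any two points of a translate of $\Lambda_n$ at which $\phi$ agrees. These pieces and the remaining translates form a null family, and Lemma~\ref{collapse} then provides $\psi$.

If $n=0$, the translates have two points, and we cut them into points. Let $n\geq1$. After translating $\phi$, we may assume that the set to be cut is $\Lambda_{n+1}=\bd H_{n+1}$. By malnormality, the translates of $\Lambda_n$ which meet it are the sets $h\Lambda_n$ with $h\in H_{n+1}$. Choose $k\geq1$ such that $\phi$ has oscillation less than $\e$ on each cylinder of depth $k$. In the Cayley tree of $H_{n+1}$, the vertices in $\bigcup_{|h|\leq k}hH_n$ form a subtree $\mathcal T$, and $\bd\mathcal T=\bigcup_{|h|\leq k}h\Lambda_n$. So $\phi$ takes finitely many values on $\bd\mathcal T$.

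Define a retraction $r:\bd H_{n+1}\to\bd\mathcal T$ as follows. If $\xi\notin\bd\mathcal T$, let $h$ be the longest prefix of $\xi$ lying in $\mathcal T$, and put $r(\xi)=hsss\cdots$, where $s\in\{t_1^{\pm1}\}$ depends only on $h$ and makes the word reduced. The map $r$ is continuous and preserves the cylinders of depth $k$. A coset $hH_n$ is either contained in $\mathcal T$ or disjoint from it. Accordingly, $r$ is either the identity or constant on $h\Lambda_n$. The level sets of $\phi\circ r$ are therefore the required pieces.
\end{proof}

\subsection{The measure}
For $f:\G\to[0,\infty]$, put $\|f\|_*=\sup_{t>0}t\cdot\#\{f>t\}$. Thus $\M(\dev\phi)\in\LL^{2+}$ if and only if $\|(\dev\phi)^2\|_*<\infty$. Since $\{\sum_{n\geq1}f_n>t\}\subseteq\bigcup_{n\geq1}\{f_n>2^{-n}t\}$, we have
\begin{equation}\label{weak sum}
\Big\|\sum_{n\geq1}f_n\Big\|_*\leq\sum_{n\geq1}2^n\|f_n\|_* .
\end{equation}
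For $k\geq2$, let $\nu_k$ be the uniform probability measure on $\Lambda_k=\bd H_k$. It gives the cylinder $[h]$ of words beginning with $h\in H_k\setminus\{1\}$ the mass $(2k)^{-1}(2k-1)^{1-|h|}$. So the number of cylinders of mass greater than $t$ is $O(1/t)$. For $2\leq k\leq n$, put
\[V_{kn}\phi(g)=\iint|\phi(g\xi)-\phi(g\eta)|^2\D\nu_k(\xi)\D\nu_n(\eta).\]

\begin{lem}\label{weak estimate}
If $\phi\in\A_n$, then $\|V_{kn}\phi\|_*<\infty$.
\end{lem}

\begin{proof}
Both measures live on $\Lambda_n$, so $V_{kn}\phi$ vanishes outside finitely many cosets $gH_n$. Fix one of them. On $\bd H_n$, the function $\phi\circ g$ is continuous with finitely many values, so it depends only on the first $r$ letters, for some $r$. For $h\in H_n$ with $|h|>r$, let $h'$ be the prefix of $h^{-1}$ of length $|h|-r$. If $\xi\notin[h']$, then $h\xi$ and $h$ have the same first $r$ letters. Hence
\[V_{kn}\phi(gh)\leq4\|\phi\|_\infty^2\big(\nu_k[h']+\nu_n[h']\big),\]
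where $\nu_k[h']=0$ unless $h'\in H_k$. The map $h\mapsto h'$ is at most $(2n)^r$-to-one. So the right-hand side exceeds $t$ for only $O(1/t)$ elements $h$.
\end{proof}

We can now prove the main theorem of this section. Faithfulness is no longer assumed.

\begin{thm}\label{convergence theorem}
Let $\G$ act minimally, as a convergence group, on an infinite compact metrizable space $Z$. Then there are a non-atomic probability measure $\mu$ of full support on $Z$, and a dense $\G$-invariant unital $*$-subalgebra $\A\subseteq C(Z)$, such that $(\lambda_\mu,\PG)$ is a Fredholm module for $C(Z)\rcross\G$ which is $2^+$-summable over $\A\ralg\G$.
\end{thm}

\begin{proof}
Deviations are constant on the cosets of the finite kernel, so we may assume that the action is faithful. By Proposition~\ref{dense}, there is a sequence $\phi_1,\phi_2,\ldots$ in $\A_\infty$ which is dense in $C(Z)$. Put $W_n\phi=\sum_{k=2}^nV_{kn}\phi$. For $n\geq3$, use Lemma~\ref{weak estimate} to choose $c_n\in(0,4^{-n}]$ such that
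\[c_n\|W_n\phi_j\|_*\leq4^{-n}\qquad(j\leq n).\]
Put $c_2=1-\sum_{n\geq3}c_n$ and
\[\mu=\sum_{n\geq2}c_n\nu_n .\]
This probability measure is non-atomic, and it has full support by Corollary~\ref{chain}. By \eqref{deviation}, $(\dev\phi_j)^2\leq\sum_nc_nW_n\phi_j$. So \eqref{weak sum} gives $\|(\dev\phi_j)^2\|_*<\infty$ for every $j$. Let $\A$ be the unital $*$-algebra generated by the translates of the $\phi_j$, and apply Lemma~\ref{dictionary}.
\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{convergence theorem} and Lemma~\ref{nonatomic}~i).

\section{The $L^2$-index obstruction}\label{sec: lower}
From now on, $\G$ is a non-elementary hyperbolic group. In this section we attach a real number $I(\pi,P)$ to each invariant Fredholm module. We show that it equals $1$ for regular modules, that the K-homology class determines it modulo $\chi(\G)\Z$, and that it vanishes for subcritical modules.

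\subsection{An operator of index one}
The next lemma makes explicit the relation between the Euler characteristic and the boundary extension found by Emerson and Meyer \cite{EM}. The device of conjugating the Rips complex by an exponential weight is due to Lafforgue \cite{Laf}.

\begin{lem}\label{index one}
There are finite subgroups $F_1,\dots,F_m\leq\G$, characters $\varepsilon_i:F_i\to\{\pm1\}$, and a partition $\{1,\dots,m\}=J_+\sqcup J_-$, such that
\[\sum_{i\in J_+}\frac1{|F_i|}-\sum_{i\in J_-}\frac1{|F_i|}=\chi(\G)\]
and the following holds. Put $e_i=|F_i|^{-1}\sum_{f\in F_i}\varepsilon_i(f)f$, and let $e_\pm\in M_m(\C\G)$ be the diagonal projection with entries $e_i$ for $i\in J_\pm$ and $0$ otherwise. Then there is a matrix $\overline w=e_-\overline we_+$ over $C(\overline\G,\R)\ralg\G$ which defines a Fredholm operator $e_+(\ell^2\G)^m\to e_-(\ell^2\G)^m$ of index $1$.
\end{lem}

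\begin{proof}
By \cite{NS}, $\G$ has a left-invariant metric $d$, for instance a Green metric, which is $\delta$-hyperbolic, roughly geodesic and quasi-isometric to a word metric, and for which all the functions $g\mapsto d(g,x)-d(g,y)$ extend continuously to $\overline\G$. Write $|x|=d(1,x)$. Rough geodesics provide constants $r\geq1$ and $C$, and a map $f:\G\to\G$, such that $f(x)=1$ for $|x|\leq r$, while
\[|f(x)|\leq|x|-2\delta-1,\qquad d(x,f(x))\leq C\qquad\text{for }|x|>r.\]
Let $R=\max\{r,C+2\delta\}$. If $|z|\leq|x|$ and $d(x,z)\leq R$, then $d(f(x),z)\leq R$. This is clear for $|x|\leq r$, and otherwise it follows from the four-point inequality
\[d(f(x),z)+|x|\leq\max\big\{d(x,f(x))+|z|,\ |f(x)|+d(x,z)\big\}+2\delta .\]

Consider the Rips complex whose simplices are the subsets of $\G$ of diameter at most $R$. We write oriented simplices as wedge products, and $\bd$ for the boundary operator. Choose a total order on $\G$ along which $|x|$ is non-decreasing. For a simplex $\tau$ with largest vertex $x$, put $K\tau=f(x)\wedge\tau$. By the above, this is a simplex or zero. Put $T=1-\bd K-K\bd$. On vertices, $Tx=f(x)$. If $\tau=x\wedge\tau'$, where $x$ is the largest vertex of $\tau$ and $x'$ is that of $\tau'$, then expanding gives
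\[T\tau=\big(f(x)-f(x')\big)\wedge\tau'.\]
Let $\ell(\tau)$ be the mean of $|x|$ over the vertices of $\tau$. The complex is finite-dimensional, so there is $c>0$ such that each simplex occurring in $T\tau$ has $\ell\leq\ell(\tau)-c$, unless $\tau$ is the vertex $1$. The operators $\bd$, $K$, $T$ pass to the quotient by the line spanned by that vertex. On finitely supported chains in the quotient, $T$ is locally nilpotent. So the null-homotopic chain map $1-T$ is invertible there, and the Rips complex is acyclic.

Now pass to $\ell^2$-chains. Put $\bd_t=e^{t\ell}\bd e^{-t\ell}$, and define $K_t$ and $T_t$ likewise. These operators are bounded. The matrix of $T$ has boundedly many non-zero entries in each row and column, so $\|T_t\|=O(e^{-ct})$ on the quotient. Fix $t$ for which this norm is less than $1$. Then $1-T_t$ is invertible and null-homotopic, so the quotient complex is exact. Thus the $\ell^2$-complex with differential $\bd_t$ has homology $\C$, in degree $0$. Consequently $\bd_t+\bd_t^*$ is Fredholm of index $1$ from even to odd chains.

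Let $\tau_1,\dots,\tau_m$ represent the orbits of simplices. Let $F_i$ be the stabilizer of $\tau_i$, let $\varepsilon_i$ be its action on the orientation, and let $J_+$ and $J_-$ index the simplices of even and odd dimension. The formula for $\chi(\G)$ holds because the complex is acyclic. The map $\delta_g\mapsto|F_i|^{-1/2}g^{-1}\tau_i$ identifies $e_i\ell^2\G$ unitarily with the $\ell^2$-chains on the orbit of $\tau_i$. Under these identifications $\bd$ becomes a matrix over $\R\G$. The weight multiplies its terms by functions $g\mapsto\exp\big(t\ell(g^{-1}\tau')-t\ell(g^{-1}\tau_i)\big)$, with $\tau'$ a face of $\tau_i$. These extend continuously to $\overline\G$, by the choice of $d$. So we may take $\overline w$ to be the matrix of $\bd_t+\bd_t^*$.
\end{proof}

Let $w\in M_m(\hi)$ be the image of $\overline w$. Since $C(\overline\G)\rtimes\G$ acts faithfully on $\ell^2\G$, the sequence \eqref{extension} embeds $\hi$ in the Calkin algebra. So $w$ is invertible from $e_+$ to $e_-$: the elements $w^*w$ and $ww^*$ are invertible in the corners cut out by $e_+$ and $e_-$.

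\subsection{The index of an invariant module}
Let $(\pi,P)$ be an invariant Fredholm module on $\HH$. Let $L\G$ be the group von Neumann algebra, with its trace $\tr$, and equip $\NN=\mathcal B(\HH^m)\mathbin{\overline\otimes}L\G$ with the trace $\Tr\otimes\tr$. We use the Breuer index for operators between two projections of $\NN$ which are invertible modulo the compact ideal of $\NN$. It is the trace of the kernel minus the trace of the cokernel. It is additive under composition, and stable under compact or small perturbations \cite[\S3]{CPRS}.

Define a representation of $\hi$ by $\tilde\pi(\phi g)=\pi(\phi g)\otimes\lambda_g$, extend it to matrices, and put $\tilde P=P\otimes1$. Then $\tilde P$ commutes with $\tilde\pi(e_\pm)$, and it commutes with all of $\tilde\pi$ modulo $\mathcal K\otimes\Cred\G$. So we may define
\[I(\pi,P)=\ind\Big(\tilde P\tilde\pi(w)\tilde P:\ \tilde P\tilde\pi(e_+)\to\tilde P\tilde\pi(e_-)\Big)\in\R .\]

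\begin{lem}\label{index properties}
\textup{i)} If $\mu$ is non-atomic, then $I(\lambda_\mu,\PG)=1$.

\textup{ii)} If two invariant modules have the same class in $\K^1(\hi)$, then their indices differ by an element of $\chi(\G)\Z$.
\end{lem}

\begin{proof}
i) The compression of $\tilde\lambda_\mu(\phi g)$ is $\M(\E\phi)\lambda_g\otimes\lambda_g$. The unitary $\delta_h\otimes\zeta\mapsto\delta_h\otimes\lambda_h^{-1}\zeta$ lies in $\mathcal B(\ell^2\G)\mathbin{\overline\otimes}L\G$, and it conjugates this operator to $\M(\E\phi)\lambda_g\otimes1$. By Lemma~\ref{nonatomic}, the operator defining $I$ becomes $w'\otimes1$, where $w'$ is a compact perturbation of $\overline w$. Its index is $1$.

ii) Equality of classes means that the two extensions become unitarily equivalent after adding split extensions \cite[\S17.6]{Bla}. Cut down the representations which are added to the ranges of their units. They become invariant modules $(\pi',1)$ of index $0$, which we absorb into the given modules $(\pi_1,P_1)$ and $(\pi_2,P_2)$. We obtain a Fredholm operator $V:P_1\HH_1\to P_2\HH_2$ which intertwines the compressions of $\pi_1$ and $\pi_2$ modulo compacts. Put $V_\pm=\tilde\pi_2(e_\pm)(V\otimes1)\tilde\pi_1(e_\pm)$. Additivity gives
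\[I(\pi_1,P_1)-I(\pi_2,P_2)=\ind V_+-\ind V_- .\]
To compute the index of the $i$-th diagonal block, average $V$ over $F_i$. This compact perturbation makes $V$ equivariant for $F_i$. If $k$ is the projection onto its kernel, then the kernel of the block is $(k\otimes1)\tilde\pi_1(e_i)$, whose trace is $\Tr(k)/|F_i|$. The cokernel is treated in the same way, so the block has index $\ind(V)/|F_i|$. Hence $\ind V_+-\ind V_-=\chi(\G)\ind V$.
\end{proof}

\subsection{Vanishing for subcritical modules}
The index compares the two off-diagonal corners of a unitary with real coefficients. In the $2$-summable case, these corners have the same $L^2$-norm by Plancherel's formula. Interpolation extends the argument to $\LL_0^{2+}$.

\begin{prop}\label{vanishing}
If $(\pi,P)$ is invariant and subcritical, then $I(\pi,P)=0$.
\end{prop}

\begin{proof}
The functions $\phi$ with $[P,\pi(\phi)]\in\LL_0^{2+}$ form a dense $\G$-invariant $*$-algebra. Approximate the finitely many coefficients of $w$ by real functions in this algebra, multiply by $e_-$ on the left and by $e_+$ on the right, and rescale. This does not change the index. So we may assume that the coefficients $\phi_1,\dots,\phi_r$ of $w$ are real and lie in that algebra, and that $\|w\|\leq1$. Put $\beta(p)=\sum_j\|[P,\pi(\phi_j)]\|_p$ for $p>2$. Since $\sum_nn^{-p/2}\leq p/(p-2)$, we have
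\begin{equation}\label{beta}
(p-2)\,\beta(p)^p\to0\qquad\text{as }p\downarrow2 .
\end{equation}
In what follows $p$ is close to $2$, $\theta=1-2/p$, and the constants $C$ do not depend on $p$.

Replace $w$ by its polar part $u=w(w^*w)^{-1/2}$, which gives the same index. The binomial series gives $u=\sum_{k\geq0}u_k$, where $u_k=b_kw(e_+-w^*w)^k$ and $0<b_k\leq1$. Each $u_k$ has real coefficients, supported in the ball $B_k\subseteq\G$ of radius $C(k+1)$. As $\|e_+-w^*w\|<1$, the Leibniz rule provides $q<1$, independent of $p$, with
\begin{equation}\label{geometric}
\|[\tilde P,\tilde\pi(u_k)]\|_p\leq Cq^k\beta(p),
\end{equation}
the norm being that of $L^p(\NN)$. Put
\[X=(1-\tilde P)\tilde\pi(u)\tilde P,\qquad Y=\tilde P\tilde\pi(u)(1-\tilde P),\qquad W=\tilde P\tilde\pi(u)\tilde P,\]
and define $X_k$ and $Y_k$ from $u_k$ in the same way. Then $X^*X=\tilde P\tilde\pi(e_+)-W^*W$ and $YY^*=\tilde P\tilde\pi(e_-)-WW^*$. These operators equal $1$ on the kernel and on the cokernel of $W$ respectively, and the polar decomposition of $W$ identifies them on the complements. Therefore
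\begin{equation}\label{index formula}
I(\pi,P)=\|X\|_p^p-\|Y\|_p^p .
\end{equation}

An element $x$ of $\NN$ or $L^2(\NN)$ has Fourier coefficients $x_g=(\mathrm{id}\otimes\tr)(x\,\tilde\pi(g)^*)\in M_m(\mathcal B(\HH))$. For a function $c$ on $\G$, put
\[S_cx=\sum_{g\in\G}c(g)\,\tilde\pi(g)^*(x_g^{\mathsf T}\otimes1),\]
where $\mathsf T$ transposes the $m\times m$ matrix and leaves its entries unchanged. Orthogonality gives $\|S_cx\|_2\leq\|c\|_\infty\|x\|_2$. The triangle inequality gives $\|S_cx\|_\infty\leq m^2\|c\|_1\|x\|_\infty$. By bilinear complex interpolation (\cite[Thm.4.4.1]{BL}, and \cite[\S2]{PX} for the scale $L^p(\NN)$),
\begin{equation}\label{interpolation}
\|S_cx\|_p\leq m^{2\theta}\|c\|_{1/\theta}\|x\|_p .
\end{equation}
Since $u_k$ has real coefficients and $P$ commutes with $\pi(\G)$, we have
\[Y_k^*=S_{1_{B_k}}X_k,\qquad X_k^*=S_{1_{B_k}}Y_k .\]
Fix $\kappa$ with $\sum_ge^{-\kappa|g|}<\infty$, and take $c(g)=e^{-\kappa\theta|g|}$. Then
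\[Y^*=S_cX+\sum_kS_{(1-c)1_{B_k}}X_k .\]
Here $m^{2\theta}\|c\|_{1/\theta}=\big(m^2\sum_ge^{-\kappa|g|}\big)^\theta\leq1+C\theta$, and $\|(1-c)1_{B_k}\|_{1/\theta}\leq C\theta(k+1)|B_k|^\theta$. The balls grow at most exponentially, so $\sum_k(k+1)|B_k|^\theta q^k$ stays bounded as $\theta\to0$. By \eqref{geometric} we also have $\|X\|_p,\|Y\|_p\leq C\beta(p)$. Now \eqref{geometric} and \eqref{interpolation} yield
\[\|Y\|_p\leq\|X\|_p+C\theta\beta(p),\]
and the same holds with $X$ and $Y$ exchanged. By \eqref{index formula} and the mean value theorem, $|I(\pi,P)|\leq C(p-2)\beta(p)^p$. We conclude by \eqref{beta}.
\end{proof}

\subsection{Non-invariant modules}
A finite presentation $\langle S\mid\mathcal R\rangle$ of $\G$ gives, for each $\G$-module $V$, the cochain complex $V\xrightarrow{d_0}V^S\xrightarrow{d_1}V^{\mathcal R}$. Here $d_0v=(sv-v)_{s\in S}$, and $d_1$ is the matrix of Fox derivatives. The Laplacian on $1$-cochains is $\Delta=d_0d_0^*+d_1^*d_1\in M_{|S|}(\Z\G)$. The hypothesis of Theorem~\ref{optimal}~iii) is that $\Delta$ is invertible on $(\ell^2\G)^S$. Using a vanishing theorem to make a summable module invariant is an idea of Puschnigg \cite{Pus}.

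\begin{lem}\label{make invariant}
If $\Delta$ is invertible on $(\ell^2\G)^S$, then every subcritical module $(\pi,P)$ is a compact perturbation of an invariant subcritical module.
\end{lem}

\begin{proof}
Let $\G$ act on operators by conjugation. The representation $\pi|_\G$ extends to $\Cred\G\subseteq\hi$. By Fell absorption, so does the representation $\pi\otimes\bar\pi$ on $\LL^2(\HH)$. Hence $1-c\Delta$ has norm less than $1$ on $(\LL^2)^S$, for small $c>0$. It is also bounded on $(\LL^1)^S$ and on $\mathcal K^S$. By complex interpolation, it has norm less than $1$ on $(\LL^{p_0})^S$ and $(\LL^{p_1})^S$, for some $p_0<2<p_1$. By real interpolation, its powers decay geometrically on $(\LL^{2+})^S$. So $\Delta$ is invertible on the closed invariant subspace $(\LL_0^{2+})^S$.

The cochain $z=d_0P$ lies in this subspace, and $d_1z=0$. As $\Delta$ commutes with $d_0d_0^*$, we get $z=\Delta^{-1}d_0d_0^*z=d_0v$, where $v=d_0^*\Delta^{-1}z\in\LL_0^{2+}$. Thus $P-v$ commutes with $\pi(\G)$. So does its real part, which we correct to a projection by \eqref{correct}.
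\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Suppose that the set in i) is dense. Then the regular module is subcritical by Lemma~\ref{dictionary}, and $\mu$ is non-atomic by Lemma~\ref{nonatomic}. Its index is $1$ by Lemma~\ref{index properties} and $0$ by Proposition~\ref{vanishing}, which is absurd. For ii), compare an invariant subcritical representative with a regular one. The same two results give $1\in\chi(\G)\Z$. Part iii) follows from ii) and Lemma~\ref{make invariant}.
\end{proof}

\begin{ex}
If $\Delta$ is not invertible on $(\ell^2\G)^S$, then a state of $M_{|S|}(\Cred\G)$ vanishing on $\Delta$ yields a unitary representation with a non-zero harmonic $1$-cocycle. This is impossible under property (T). Next, let $\G$ be a torsion-free cocompact lattice in $SO(n,1)$ with $n\geq4$. Zero is not in the spectrum of the Laplacian on $1$-forms of $\Hyp^n$ \cite{Don}. This property is expressed by the first $\ell^2$-Betti number and the first two Novikov--Shubin invariants, which can be computed from a presentation complex \cite[Ch.1--2]{Luck}. So $\Delta$ is invertible, and Corollary~\ref{classical} follows from Theorems~\ref{main} and~\ref{optimal}.
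\end{ex}

\begin{ex}\label{ends}
Suppose that $\bd\G$ is disconnected. Take a clopen set $U\subseteq\overline\G$, and boundary points $\xi_0\notin U$ and $\xi_1\in U$. Put $\xi(g)=\xi_0$ if $g^{-1}\in U$, and $\xi(g)=\xi_1$ otherwise. For $\mu=\frac12(\delta_{\xi_0}+\delta_{\xi_1})$, the representation $\lambda_\mu$ acts on $\ell^2(\G\times\{\xi_0,\xi_1\})$. Let $P$ be the projection onto the coordinates $(g,\xi(g))$. It commutes with $C(\bd\G)$. It has finite rank commutators with $\G$, because for each $s\in\G$ we have $\xi(sg)=\xi(g)$ for all but finitely many $g$. By the convergence property, $g\mapsto\phi(g\xi(g))$ extends $\phi$ continuously to $\overline\G$. So $(\lambda_\mu,P)$ is a subcritical representative of $[\bd_\G]$. For free groups, compare \cite{GM}.
\end{ex}

\section{The exact summability for visual measures}\label{sec: visual}
We conclude by identifying the functions with $p$-summable deviation, for a visual measure, in terms of $\ell^p$-cohomology. Let $A_p$ be the $*$-algebra of those $\phi\in C(\bd\G)$ which have an extension $f\in C(\overline\G)$ with $\sum_g|f(gs)-f(g)|^p<\infty$ for all $s\in\G$. It is known that, for $p>1$,
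\begin{equation}\label{separation}
A_p\text{ separates the points of }\bd\G\iff p>\Confdim\bd\G .
\end{equation}
The implication from right to left is in Bourdon--Pajot \cite{BP}. The converse is Bourdon--Kleiner \cite[Thm.3.8]{BK} when $\bd\G$ is connected. In general, either $\Confdim\bd\G=0$, or $\G$ has a one-ended quasiconvex subgroup with the same conformal dimension \cite[Thm.1.3]{CM}, and one restricts to that subgroup.

\begin{prop}\label{besov}
\textup{i)} If $\mu$ is quasi-invariant and non-atomic, and $\dev\phi\in\ell^p\G$, then $\phi\in A_p$.

\textup{ii)} If $\mu$ is visual, $p>2$ and $\phi\in A_p$, then $\dev\phi\in\ell^p\G$.
\end{prop}

\begin{proof}
i) For $s\in\G$, the measure $\nu=\min(\mu,s_*\mu)$ is non-zero. In $L^2(\nu)$, the function $\phi\circ g$ is within $\dev\phi(g)$ of the constant $\E\phi(g)$, and within $\dev\phi(gs)$ of the constant $\E\phi(gs)$. Hence
\[\nu(\bd\G)^{1/2}\,|\E\phi(gs)-\E\phi(g)|\leq\dev\phi(g)+\dev\phi(gs).\]
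By Lemma~\ref{nonatomic}, $\E\phi$ is the required extension.

ii) Let $\mu$ come from the space $X$. Fix $o\in X$ and $R$ such that $\G o$ is $R$-dense, and put $S_n=\{h\in\G:|d(o,ho)-n|\leq R\}$. Let $O_h$ be the set of endpoints of the geodesic rays from $o$ which pass within $R$ of $ho$. By Coornaert \cite{Coo} (see \cite[\S3.3]{EN1}), there is $v>0$ such that $|S_n|\leq Ce^{vn}$, and $\mu(O_h)\leq Ce^{-vn}$ for $h\in S_n$.

Let $f$ be an extension of $\phi$ as in the definition of $A_p$. Put $F(g)=\max|f(gs)-f(g)|^2$, the maximum being over the $s$ with $d(o,so)\leq2R+1$. Then $F\in\ell^{p/2}\G$. Telescoping along orbit points which follow a ray from $o$ to $\xi$, we get
\[|\phi(g\xi)-f(g)|\leq\sum_{n\geq0}\Big(\sum_{h\in S_n}1_{O_h}(\xi)F(gh)\Big)^{1/2}.\]
Take the $L^2(\mu)$-norm in $\xi$. With $Q_nF(g)=e^{-vn}\sum_{h\in S_n}F(gh)$, we obtain
\[\dev\phi\leq C\sum_n(Q_nF)^{1/2},\qquad\text{hence}\qquad\|\dev\phi\|_p\leq C\sum_n\|Q_nF\|_{p/2}^{1/2}.\]
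The operators $Q_n$ are uniformly bounded on $\ell^1\G$ and on $\ell^\infty\G$. Hyperbolic groups have the rapid decay property \cite{dlH}, so the norm of $Q_n$ on $\ell^2\G$ is at most a polynomial in $n$ times $e^{-vn}|S_n|^{1/2}$. Since $1<p/2<\infty$, the Riesz--Thorin theorem shows that the norm of $Q_n$ on $\ell^{p/2}\G$ decays exponentially. So the series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{visual}]
Let $\mu$ be quasi-invariant; visual measures are. By minimality, $\mu$ has full support. If $(\lambda_\mu,\PG)$ is $p$-summable, then $\mu$ is non-atomic by Lemma~\ref{nonatomic}, and $p>2$ by Theorem~\ref{optimal}~i). Lemma~\ref{dictionary} and Proposition~\ref{besov}~i) show that $A_p$ is dense, so $p>\Confdim\bd\G$ by \eqref{separation}. Conversely, let $\mu$ be visual and $p>\max\{2,\Confdim\bd\G\}$. Then $A_p$ is dense, by \eqref{separation} and the Stone--Weierstrass theorem. Proposition~\ref{besov}~ii) and Lemma~\ref{dictionary} give the $p$-summability.
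\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} J. Bergh, J. L\"ofstr\"om: \emph{Interpolation spaces. An introduction}, Springer 1976
\bibitem{Bla} B. Blackadar: \emph{K-theory for operator algebras}, 2nd edition, Cambridge University Press 1998
\bibitem{BK} M. Bourdon, B. Kleiner: \emph{Some applications of $\ell_p$-cohomology to boundaries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 9 (2015)
\bibitem{BP} M. Bourdon, H. Pajot: \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. 558 (2003)
\bibitem{Bow} B.H. Bowditch: \emph{Convergence groups and configuration spaces}, in \emph{Geometric group theory down under}, de Gruyter 1999
\bibitem{CP} J.-M. Cabrera, M. Puschnigg: \emph{Finitely summable $\gamma$-elements for word-hyperbolic groups}, arXiv:2001.09979
\bibitem{CPRS} A. Carey, J. Phillips, A. Rennie, F. Sukochev: \emph{The local index formula in semifinite von Neumann algebras II: the even case}, Adv. Math. 202 (2006)
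\bibitem{CM} M. Carrasco, J.M. Mackay: \emph{Conformal dimension of hyperbolic groups that split over elementary subgroups}, Invent. Math. 227 (2022)
\bibitem{Con} A. Connes: \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989)
\bibitem{Coo} M. Coornaert: \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993)
\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin: \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017)
\bibitem{DGL} R.J. Deeley, M. Goffeng, L. Lorenzo: \emph{Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583
\bibitem{Don} H. Donnelly: \emph{The differential form spectrum of hyperbolic space}, Manuscripta Math. 33 (1981)
\bibitem{EM} H. Emerson, R. Meyer: \emph{Euler characteristics and Gysin sequences for group actions on boundaries}, Math. Ann. 334 (2006)
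\bibitem{EN1} H. Emerson, B. Nica: \emph{Finitely summable Fredholm modules for boundary actions of hyperbolic groups}, arXiv:1208.0856
\bibitem{EN2} H. Emerson, B. Nica: \emph{K-homological finiteness and hyperbolic groups}, J. Reine Angew. Math. 745 (2018)
\bibitem{GM} M. Goffeng, B. Mesland: \emph{Spectral triples and finite summability on Cuntz--Krieger algebras}, Doc. Math. 20 (2015)
\bibitem{dlH} P. de la Harpe: \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I 307 (1988)
\bibitem{Kap} I. Kapovich: \emph{A non-quasiconvexity embedding theorem for hyperbolic groups}, Math. Proc. Cambridge Philos. Soc. 127 (1999)
\bibitem{Laf} V. Lafforgue: \emph{K-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, Invent. Math. 149 (2002)
\bibitem{Luck} W. L\"uck: \emph{$L^2$-invariants: theory and applications to geometry and K-theory}, Springer 2002
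\bibitem{NS} B. Nica, J. \v{S}pakula: \emph{Strong hyperbolicity}, Groups Geom. Dyn. 10 (2016)
\bibitem{PX} G. Pisier, Q. Xu: \emph{Non-commutative $L^p$-spaces}, in \emph{Handbook of the geometry of Banach spaces}, Vol.~2, North-Holland 2003
\bibitem{Pus} M. Puschnigg: \emph{Finitely summable Fredholm modules over higher rank groups and lattices}, J. K-Theory 8 (2011)
\bibitem{Tuk} P. Tukia: \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994)
\end{thebibliography}

\end{document}
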